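# Canonical slit uniformization of metric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier–Wenger and Ntalampekos–Romney proved that metric surfaces of finite area have weakly quasiconformal parametrizations. These maps are not unique and may collapse sets of positive area. We prove that every metric quadrilateral of finite area has a unique extremal parametrization by a rectangle. It has the optimal constant $4/\pi$, its fibres are points or vertical segments, its Jacobian is positive almost everywhere, and it satisfies the reverse modulus inequality for the curves joining the vertical sides. We deduce that a metric disc is reciprocal exactly when its parametrization is essentially unique. We also show that every metric surface without boundary has a parametrization satisfying Lusin's condition $(N^{-1})$, and that any given point of positive capacity has a nondegenerate fibre in some parametrization.

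## 1. Introduction

### Known results

A *metric surface* is a metric space homeomorphic to a connected 2-manifold, possibly with boundary. Modulus is always taken with respect to $\mathcal H^2$. A *conformal surface* has an atlas with conformal or anticonformal transition maps.

A *parametrization* of a metric surface $X$ is a continuous, proper, cell-like surjection $u\in N^{1,2}_{\rm loc}(\Sigma,X)$ from a conformal surface $\Sigma$. For surjections between closed discs, "cell-like" is equivalent to "monotone" (connected fibres) and to being a uniform limit of homeomorphisms. The map $u$ is *weakly $K$-quasiconformal* if
$$\operatorname{mod}\Gamma\le K\operatorname{mod}(u\circ\Gamma)\quad\text{for every curve family }\Gamma.$$

Meier and Wenger [MW, Theorem 1.1] proved that, in a locally geodesic plane of locally finite $\mathcal H^2$-measure, every closed Jordan domain with rectifiable boundary has a weakly $4/\pi$-quasiconformal parametrization. Ntalampekos and Romney independently treated length surfaces [NR23]. They then proved existence for **every** metric surface of locally finite $\mathcal H^2$-measure [NR26, Theorems 1.2 and 1.3]. This is the best previous general result, and the constant $4/\pi$ is optimal.

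These theorems do not single out a parametrization, control the shape of its fibres, prevent the collapse of sets of positive area, or give a reverse modulus inequality. Such conclusions were known under extra hypotheses. Lytchak and Wenger obtained them for Ahlfors regular, linearly locally connected surfaces [LW20]. Rajala, Romney and Ikonen obtained them for reciprocal surfaces [Ra, Ro, Ik]. By [Ra] and [NR26], a closed metric disc is *reciprocal* exactly when it is the image of $\overline{\mathbb D}$ under a geometrically quasiconformal homeomorphism. We take this as the definition.

### New results

Call a parametrization *weakly conformal* if, at almost every point, its metric derivative is either zero or a norm whose John ellipse is round. This is the infinitesimal isotropy of [LW17b]. Such maps are weakly $4/\pi$-quasiconformal. For discs of finite area they are exactly the parametrizations of least Reshetnyak energy, by Lemma 1 below.

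A *quadrilateral* is a metric space $X$ with a homeomorphism to $[0,1]^2$, which marks four sides. Let $\zeta_0,\zeta_1$ be the left and right sides, and let $\Gamma_X$ be the family of curves joining them. Put $R_m=[0,1]\times[0,m]$. A parametrization $R_m\to X$ is *marked* if it maps each side onto the corresponding side.

**Theorem A.** *Let $X$ be a quadrilateral with $\mathcal H^2(X)<\infty$. There is a largest number $M=M(X)$ for which a marked weakly conformal parametrization $U:R_M\to X$ exists. For this $M$ the map $U$ is unique, and it has the following properties.*

1. *$\operatorname{mod}\Gamma\le\frac4\pi\operatorname{mod}(U\circ\Gamma)$ for every curve family $\Gamma$.*
2. *Every fibre of $U$ is a point or a vertical segment, and $U(t,\cdot)$ is injective for almost every $t$.*
3. *The Jacobian of $U$ is positive almost everywhere. Thus $U$ satisfies $(N^{-1})$: if $\mathcal H^2(E)=0$, then $|U^{-1}(E)|=0$.*
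4. *$\frac\pi4M\le\operatorname{mod}\Gamma_X\le2M$. If the metric derivatives of $U$ are Euclidean norms almost everywhere, then $\operatorname{mod}\Gamma_X=M$.*

Composing with a conformal map $\overline{\mathbb D}\to R_M$, item 1 gives the conclusion of [MW] and [NR26] for discs. The extremality, the uniqueness and items 2–4 are new, and they need no additional hypothesis. Segments cannot be excluded in item 2, by [MW, Example 3.2].

Let $X^*$ be $X$ with the roles of the horizontal and vertical sides exchanged.

**Theorem B.** *For $X$ as in Theorem A, we have $M(X)M(X^*)\ge1$, and the following are equivalent.*

1. *$X$ is reciprocal.*
2. *Any two weakly quasiconformal parametrizations $\overline{\mathbb D}\to X$ differ by a quasiconformal homeomorphism of $\overline{\mathbb D}$.*
3. *Any two weakly conformal parametrizations $\overline{\mathbb D}\to X$ differ by a conformal or anticonformal automorphism.*
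4. *$M(X)M(X^*)=1$.*

A point has *positive capacity* if the nonconstant curves through it have positive modulus.

**Theorem C.** *Let $X$ be a metric surface without boundary and of locally finite $\mathcal H^2$-measure.*

1. *$X$ has a weakly $4/\pi$-quasiconformal parametrization whose Jacobian is positive almost everywhere.*
2. *A point $p\in X$ has positive capacity if and only if some weakly $4/\pi$-quasiconformal parametrization of $X$ has a nondegenerate fibre over $p$.*

The "if" direction of item 2 is known [NR23, Section 7]. See also the discussion of such points in [N, Section 6].

### Method and credit

Theorem A is a metric version of the classical extremal parallel slit theorem. Theorem B parallels the characterization of removable sets by Ahlfors and Beurling [AB].

We start from the parametrization of [NR26] and rearrange it. Following Rajala [Ra], we use an energy minimizing function and the flux along its level sets as coordinates; see also [RR]. Without reciprocity, the flux coordinate need not be a function on $X$, so we construct the inverse map directly. The main step is a sharp horizontal energy estimate, obtained by representing the flux by random curves and uncrossing them.

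## 2. Preliminaries

We use standard facts about Sobolev maps from [HKST, LW17a]. If $(x_i)$ is dense in $X$, then almost everywhere
$$\operatorname{md}u_z(v)=\sup_i|\nabla d(x_i,u)(z)\cdot v|,\qquad g_u(z)=\max_{|v|=1}\operatorname{md}u_z(v).$$
A continuous map on a closed disc belongs to $N^{1,2}$ if all $d(x_i,u)$ lie in $W^{1,2}$ and $\sup_i|\nabla d(x_i,u)|\in L^2$. For a function $\varphi$ on $X$ with $\varphi\circ u$ Sobolev, put
$$\mu_u^\varphi=u_\#\big(|\nabla(\varphi\circ u)|^2dz\big),\qquad E_u(\varphi)=\mu_u^\varphi(X).$$

For a norm $q$ on $\mathbb R^2$, let $J(q)$ be $\pi$ divided by the area of its unit ball. Let $J^i(q)$ be $\pi$ divided by the area of its John ellipse. Set both equal to zero for degenerate seminorms. The Jacobian of $u$ is $J(\operatorname{md}u)$.

With $g=\max_{|v|=1}q(v)$, we have $J^i(q)\le g^2$. Equality holds exactly when $q=0$ or the John ellipse is round. In that case John's theorem and the volume ratio inequality [Ba] give
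$$\frac{g|v|}{\sqrt2}\le q(v)\le g|v|,\qquad \frac\pi4g^2\le J(q)\le g^2.\tag{1}$$

We use three cited results.

**(T1)** [NR26, Theorems 1.2 and 1.3; NR23, Section 7]. Every metric surface of locally finite $\mathcal H^2$-measure has a parametrization with $g_u^2\le\frac4\pi J(\operatorname{md}u)$ almost everywhere. For a closed disc the domain is $\overline{\mathbb D}$. Any parametrization with $g_u^2\le KJ(\operatorname{md}u)$ almost everywhere is weakly $K$-quasiconformal.

Applying the measurable Riemann mapping theorem to the field of John ellipses, we may take $u$ weakly conformal. For a quadrilateral, choose boundary preimages of the corners and map conformally to a rectangle. This makes $u$ marked.

**(T2)** [MR, Theorem 1.8]. Let $u$ be as in (T1), with $X$ without boundary. Let $G_0$ be the null set left after exhausting the domain by compact sets on which $u$ is Lipschitz and metrically differentiable. Then the rectifiable curves meeting $u(G_0)$ in positive length have modulus zero.

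This recent preprint is used only for Theorem A(4), Theorem B(4)⇒(1), and Theorem C(2).

**(T3)** Superposition principle [AT, Theorem 7.1]. Let $(\nu_t)_{t\in[0,1]}$ be weakly continuous probability measures on $\mathbb R^{\mathbb N}$. Let $c=(c_i)$ be a Borel field with $\iint|c_i|\,d\nu_t\,dt<\infty$ for each $i$. Suppose that $\partial_t\nu_t+\operatorname{div}(c\nu_t)=0$ when tested on smooth functions of finitely many coordinates. Then there is a probability measure on continuous curves, with time marginals $\nu_t$, such that almost surely every coordinate is absolutely continuous and $\gamma_i'=c_i(\gamma)$ almost everywhere.

We also use the Sobolev coarea formula [MSZ], the Courant–Lebesgue lemma and classical plane topology. Parametrizations map boundary onto boundary, have local degree $\pm1$, pull connected sets back to connected sets, and pull interior open discs back to open discs; see [NR26].

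By [Ki], almost all of the set where $\operatorname{md}u$ is a norm is covered by disjoint compact sets $K_j$ on which $u$ is bi-Lipschitz. Put $X_u=\bigcup_j u(K_j)$.

**Lemma 1.** *Let $X$ have locally finite $\mathcal H^2$-measure.*

1. *The measure $\alpha=u_\#(J^i(\operatorname{md}u)\,dz)$ is the same for all parametrizations $u$. Consequently, $u$ is weakly conformal if and only if $u_\#(g_u^2dz)\le\alpha$.*
2. *For Lipschitz $\varphi$, the measure $\mu^\varphi=\mu_u^\varphi$ is the same for all weakly conformal parametrizations $u$.*

*Proof.* Let $F:X\to\mathbb R^2$ be a Lipschitz extension of $(u|_{K_j})^{-1}$. At almost every $z\in K_j$, the blow-ups of $F\circ u$ converge to the identity in $W^{1,2}(\mathbb D)$. A subsequence converges uniformly on almost every circle about the origin. So arbitrarily small circles about $z$ miss the fibre through $z$, and this connected fibre is $\{z\}$. We may therefore assume that all points of all $K_j$ are interior points with singleton fibres. In particular, $X_u$ misses $\partial X$.

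Fix an oriented open disc in the interior of $X$. Let $O$ be an open set compactly contained in it, with $\mathcal H^2(\partial O)=0$. For $h\in C_c(\mathbb R^2\setminus F(\partial O))$, mollification and the degree formula give
$$\int_{u^{-1}(O)}h(F\circ u)\det\nabla(F\circ u)=\pm\int h(y)\deg(F,O,y)\,dy.$$
The set $F(\partial O)$ is null, so the determinant vanishes almost everywhere on its preimage.

Let $v$ be another parametrization, and let $h\uparrow1$. The signed measures $u_\#(\det\nabla(F\circ u)\,dz)$ and $v_\#(\det\nabla(F\circ v)\,dz)$ agree, up to a fixed sign, on all such $O$. These sets form a basis closed under finite intersections, so the measures agree up to sign on the disc. On $u(K_j)$ the first is equivalent to $\mathcal H^2$, while the second is concentrated on $X_v$. Hence, by symmetry, $X_u=X_v$ up to a null set.

The transition map $\tau=u^{-1}\circ v$ is therefore defined almost everywhere on the nondegenerate set of $v$. It is bi-Lipschitz on countably many pieces, and $\operatorname{md}v=(\operatorname{md}u)_\tau\circ D\tau$. Changing variables shows that $\alpha$ is independent of $u$. The equality case of $J^i\le g^2$ completes item 1. If both maps are weakly conformal, then $D\tau$ is a similarity almost everywhere, which gives item 2. ∎

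**Lemma 2.** *Let $X$ have locally finite $\mathcal H^2$-measure and be either a closed disc or a surface without boundary. Let $u$ be weakly conformal and $\varphi$ Lipschitz. Using the dual norm, define*
$$\rho_\varphi(u(z))=(\operatorname{md}u_z)^*\big(\nabla(\varphi\circ u)(z)\big)\quad\text{on }X_u,$$
*and set $\rho_\varphi=0$ elsewhere. Then $\rho_\varphi$ is a weak upper gradient of $\varphi$, and $\rho_\varphi^2\mathcal H^2\le2\mu^\varphi$. If the nonzero metric derivatives are Euclidean, then $\rho_\varphi^2\mathcal H^2=\mu^\varphi$.*

*Proof.* By (T2) and the area formula, almost every curve has zero length outside $X_u$. When $X$ is a disc, apply (T2) to its metric double and the reflected parametrization. The double is a sphere of finite area containing $X$ isometrically.

At almost every point of $u(K_j)$, the pointwise Lipschitz constant of $\varphi|_{u(K_j)}$ is at most $\rho_\varphi$. Thus $|(\varphi\circ\gamma)'|\le\rho_\varphi(\gamma)$ almost everywhere along almost every unit speed curve. The remaining claims follow from (1) and the area formula. ∎

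## 3. The rearrangement

For a quadrilateral $X$, let $\mathcal A$ be the set of Lipschitz functions equal to $0$ on $\zeta_0$ and $1$ on $\zeta_1$. If $v:R_m\to X$ is marked and $\varphi\in\mathcal A$, then $\int\partial_t(\varphi\circ v)=m$. Therefore
$$E_v(\varphi)=m+\int_{R_m}|\nabla(\varphi\circ v)-e_1|^2.\tag{2}$$

The next proposition does not assume $\mathcal H^2(X)<\infty$. This will matter in Section 6.

**Proposition 3.** *Let $u:R_m\to X$ be a marked parametrization such that*
$$\operatorname{md}u_z\text{ is zero or a norm for almost every }z.\tag{$*$}$$
*Put $M=\inf_{\mathcal A}E_u$, so that $M\ge m$. There are a marked parametrization $U:R_M\to X$, a function $f\in C(X)$, and $f_n\in\mathcal A$ such that:*

* *(a) $f(U(t,s))=t$, and $U(t,\cdot)$ is injective for almost every $t$;*
* *(b) $\mu_U^\varphi\le\mu_u^\varphi$ for all Lipschitz $\varphi$, and $U_\#(g_U^2dz)\le u_\#(g_u^2dz)$;*
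* *(c) $f_n\to f$ uniformly, $E_u(f_n)\to M$, and $\nabla(f_n\circ U)\to e_1$ in $L^2$. In particular, $g_U>0$ almost everywhere.*

For topological arguments we identify $X$ with $[0,1]^2\subset\mathbb R^2$.

### Step 1. The potential

Let $\mathcal F$ be the set of uniform limits of sequences of Lipschitz functions with bounded $E_u$. By Mazur's lemma, the approximations can be chosen so that their compositions with $u$ converge in $W^{1,2}$. The set $\mathcal F$ is an algebra. It is closed under postcomposition with Lipschitz functions and under uniform limits with bounded energy.

Let $\psi\in\mathcal F$, and let $O$ be a union of components of $\{\psi>a\}$. The sets $\{\psi\ge a+\varepsilon\}\cap O$ and $\{\psi\ge a+\varepsilon\}\setminus O$ are disjoint and compact. Multiplying by a Lipschitz cutoff shows that $(\psi-a-\varepsilon)^+1_O\in\mathcal F$. Letting $\varepsilon\to0$, we see that replacing $\psi$ by $a$ on $O$ gives an element of $\mathcal F$ with no larger energy. The same holds for components of $\{\psi<a\}$.

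Take a minimizing sequence $\psi_n\in\mathcal F$, $0\le\psi_n\le1$, for $E_u$ with boundary values $0$ on $\zeta_0$ and $1$ on $\zeta_1$. We apply Lebesgue's straightening procedure. Successively for $a=1/n,\dots,(n-1)/n$, replace $\psi_n$ by $a$ on all components of $\{\psi_n\ne a\}$ that miss $\zeta_0\cup\zeta_1$.

Afterwards $\{\psi_n<a\}$ and $\{\psi_n>a\}$ are connected for all these $a$. Indeed, a later step leaves the first set unchanged, and adds to the second only connected sets that meet it.

Let $P$ be the intersection of $R_m$ with a small axis-parallel square, and let $\partial'P$ be its relative boundary in $R_m$. The preimages of the sets above are connected and each contains a vertical side. Hence
$$\operatorname{osc}_P(\psi_n\circ u)\le\operatorname{osc}_{\partial'P}(\psi_n\circ u)+2/n.$$
By the Courant–Lebesgue lemma and Arzelà–Ascoli, a subsequence of $\psi_n\circ u$ converges uniformly. Since $u$ is onto, the corresponding $\psi_n$ converge uniformly to a minimizer $f\in\mathcal F$.

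Slightly rescale and truncate Lipschitz approximations of $f$, and then apply Mazur's lemma. This gives $f_n\in\mathcal A$ with $f_n\to f$ uniformly and $f_n\circ u\to\xi:=f\circ u$ in $W^{1,2}$. Thus $E_u(f)=M$, and
$$\int\nabla\xi\cdot\nabla(\psi\circ u)=0\quad\text{for all }\psi\in\mathcal F\text{ vanishing on }\zeta_0\cup\zeta_1.\tag{3}$$

For $0<t<1$, each point of $\{f>t\}$ lies in a connected set $\{\psi_n>k/n\}\subset\{f>t\}$ containing $\zeta_1$. So $\{f>t\}$ is connected, and likewise $\{f<t\}$. Taking nested intersections of closures shows that $\{f\ge t\}$ and $\{f\le t\}$ are connected. The same statements hold for $\xi$.

### Step 2. Level sets and flux

Put $\Lambda_t=\xi^{-1}(t)$ and $L_t=f^{-1}(t)=u(\Lambda_t)$. These are continua, by unicoherence of the disc. For almost every $t$, the set $\Lambda_t$ has finite length, so both are Peano continua.

Suppose such a level contains two points of the bottom side. It then contains the segment between them. Otherwise, an arc in the level would cut off a component of its complement from both vertical sides. Thus, with countably many exceptions, these levels meet the bottom in one point, and likewise the top.

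Attach outward vertical segments at these two points. The resulting continua are pairwise disjoint. By Moore's triod theorem, all but countably many contain no triod, and so they are arcs. Therefore, for almost every $t$, both $\Lambda_t$ and $L_t$ are crosscuts from bottom to top. The map $u:\Lambda_t\to L_t$ is monotone. We order these arcs from bottom to top.

Choose Lipschitz functions $\varphi_1,\varphi_2,\dots$ that are dense in $\operatorname{Lip}(X)$ for the norm $\|\cdot\|_\infty+E_u^{1/2}$. This is possible because $C(X)$ and $L^2$ are separable. These functions embed $X$ topologically in $\mathbb R^{\mathbb N}$.

For almost every $t$, the following hold.

* At $\mathcal H^1$-almost every point of $\Lambda_t$, we have $\nabla\xi\ne0$ and $\operatorname{md}u$ is a norm. This follows from the coarea formula and $(*)$, because $\nabla\xi=0$ almost everywhere on $\{\operatorname{md}u=0\}$.
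* The functions $\xi$, $\varphi_i\circ u$ and $d(x_i,u)$ are absolutely continuous on $\Lambda_t$ and obey the chain rule there. To see this, take smooth approximations converging uniformly and rapidly in $W^{1,2}$, and use $\int\!\int_{\Lambda_t}|w|\,d\mathcal H^1dt\le\|w\|_2\|\nabla\xi\|_2$.

In particular, $\nabla\xi$ is normal to $\Lambda_t$. Define
$$\nu_t=u_\#\big(|\nabla\xi|\,\mathcal H^1|_{\Lambda_t}\big),\qquad \nu=\int_0^1\nu_t\,dt=u_\#(|\nabla\xi|^2dz).$$
For Lipschitz $\varphi$ and $\eta\in C_c^1(0,1)$, use $\psi=\eta(f)\varphi$ in (3). This gives
$$\int_0^1\eta'(t)\int\varphi\,d\nu_t\,dt+\int\eta(\xi)\,\nabla\xi\cdot\nabla(\varphi\circ u)=0.\tag{4}$$
Hence $t\mapsto\int\varphi\,d\nu_t$ has an absolutely continuous representative, and $(\nu_t)$ has a weakly continuous representative on $[0,1]$. Taking $\varphi=1$ shows that the mass of $\nu_t$ is constant. It equals $\nu(X)=M$.

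For $\varphi=d(\cdot,\zeta_0)$, equation (4) also holds for $\eta$ with $\eta(0)=1$ and $\eta(1)=0$. It follows that $\nu_0$ is supported on $\zeta_0$. Similarly, $\nu_1$ is supported on $\zeta_1$.

Fix a Borel set $G\subset(0,1)$ of full measure on which all the preceding properties hold and the two versions of $\nu_t$ agree. For $t\in G$, let $\ell_t:[0,M]\to\Lambda_t$ parametrize $\Lambda_t$ by the measure $|\nabla\xi|\mathcal H^1$, starting at the bottom. This curve is absolutely continuous with speed $1/|\nabla\xi|$. Define
$$U(t,s)=u(\ell_t(s)).$$
The curve $U(t,\cdot)$ is monotone. It is not constant on any interval, since $\operatorname{md}u$ is a norm almost everywhere along $\Lambda_t$. So it is a homeomorphism onto $L_t$. Its inverse $y_t:L_t\to[0,M]$ carries $\nu_t$ to Lebesgue measure.

Put $\mathbf n=\nabla\xi/|\nabla\xi|$ where $\nabla\xi\ne0$, and $\mathbf n=0$ elsewhere. The coarea formula gives
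$$\int_{R_M}|\partial_s(\varphi_i\circ U)|^2=\int_{R_m}|\nabla(\varphi_i\circ u)\cdot\mathbf n^\perp|^2.\tag{5}$$

We record two topological facts.

**(Crossing.)** Let $t<t'$ lie in $G$. Let $\gamma,\tilde\gamma:[t,t']\to X$ satisfy $f(\gamma(\tau))=f(\tilde\gamma(\tau))=\tau$. If their endpoints occur in opposite orders on $L_t$ and $L_{t'}$, then $\gamma(\tau)=\tilde\gamma(\tau)$ for some $\tau$.

Indeed, the curves join interlacing boundary points of the Jordan region $\{t\le f\le t'\}$, so they meet. The value of $f$ at the meeting point is the common time.

**(Winding.)** Let $t\in G$ and $a,b\in L_t$. Consider a loop that goes from $a$ to $b$ in $\{f<t\}$ and returns in $\{f>t\}$, endpoints excepted. It has winding number $\pm1$ about every point of $L_t$ strictly between $a$ and $b$.

To see this, extend $L_t$ by vertical rays and straighten the resulting line by the Schoenflies theorem.

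### Step 3. The horizontal estimate

Define $c_i$ by
$$c_i\,\nu=u_\#\big(\nabla(\varphi_i\circ u)\cdot\nabla\xi\,dz\big).$$
Jensen's inequality gives
$$\int c_i^2\,d\nu\le\int_{R_m}|\nabla(\varphi_i\circ u)\cdot\mathbf n|^2.\tag{6}$$
We claim that for all $t<t'$ in $G$,
$$\int_0^M|\varphi_i(U(t',s))-\varphi_i(U(t,s))|^2ds\le(t'-t)\int_t^{t'}\!\!\int c_i^2\,d\nu_\tau\,d\tau.\tag{7}$$

Apply (4) to smooth functions of finitely many $\varphi_i$. It says that $\nu_t/M$ solves the continuity equation in $\mathbb R^{\mathbb N}$ with field $(c_i)$. Let $\lambda$ be the measure given by (T3). By considering a countable dense set of times in $G$, we see that $\lambda$-almost every curve stays in $X$ and satisfies
$$f(\gamma(\tau))=\tau\ \text{ for all }\tau,\qquad(\varphi_i\circ\gamma)'=c_i(\gamma)\ \text{ almost everywhere}.\tag{8}$$

Take an independent sequence of curves with law $\lambda$, and restrict the first $N$ to $[t,t']$. Their starting coordinates $y_t(\gamma(t))$ are independent and uniform on $[0,M]$. Write them in order as $a_1<\dots<a_N$. Write the ending coordinates similarly as $b_1<\dots<b_N$. The curves match $a_j$ to $b_{\pi(j)}$ for some permutation $\pi$.

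If $\pi$ has an inversion, the corresponding curves meet at a common time, by (Crossing). Exchange their tails at that time. This preserves (8) and the multiset of positions at every time. It strictly decreases $\sum_j(b_{\pi(j)}-a_j)^2$. After finitely many exchanges, $\pi$ is the identity. Cauchy–Schwarz now gives
$$\frac1N\sum_{j=1}^N|\varphi_i(U(t',b_j))-\varphi_i(U(t,a_j))|^2\le\frac{t'-t}{N}\sum_{j=1}^N\int_t^{t'}c_i(\gamma_j(\tau))^2\,d\tau,$$
where the right side may be computed with the original curves.

By the Glivenko–Cantelli theorem, almost surely $a_j$ and $b_j$ equal $jM/N+o(1)$, uniformly in $j$. The left side therefore converges to $1/M$ times the left side of (7). By the law of large numbers, the right side converges to $1/M$ times the right side of (7). This proves (7).

The function $\varphi_i\circ U$ is continuous in $s$, and it is $L^2$-continuous in $t\in G$. Hence it is measurable. Taking difference quotients in (7) and using (5) and (6), we obtain
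$$\varphi_i\circ U\in W^{1,2}(R_M),\qquad E_U(\varphi_i)\le E_u(\varphi_i).\tag{9}$$
By density, (9) holds for every Lipschitz function.

### Step 4. Continuity

By (9), there is a set $S\subset(0,M)$ of full measure such that, for $s\in S$, the map $U(\cdot,s)$ agrees almost everywhere with a continuous curve $\sigma_s:[0,1]\to X$. We have $f(\sigma_s(t))=t$ for all $t$.

By (7), for each $t\in G$ we have $\sigma_s(t)=U(t,s)$ for almost every $s$. Letting $t\to0$ and $t\to1$ shows that $\sigma_s(0)$ and $\sigma_s(1)$ have distributions $\nu_0$ and $\nu_1$. After shrinking $S$, every $\sigma_s$ joins $\zeta_0$ to $\zeta_1$.

For $s<s'$ in $S$, we have $\sigma_s(\tau)<\sigma_{s'}(\tau)$ for almost every $\tau$. If the opposite strict inequality held at some $t\in G$, then (Crossing) would give meeting times arbitrarily close to $t$. This contradicts continuity. Thus $s\mapsto\sigma_s(t)$ is nondecreasing on $S$. It agrees almost everywhere with the continuous map $U(t,\cdot)$, so
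$$\sigma_s(t)=U(t,s)\quad\text{for all }(t,s)\in G\times S.$$

Fix $z\in R_M$ and $\varepsilon>0$. Apply the Courant–Lebesgue lemma, on squares about $z$, to a sufficiently large finite collection of the $\varphi_i\circ U$. We obtain a small relative neighbourhood $P=[t_1,t_2]\times[s_1,s_2]$ of $z$ such that:

* $t_1,t_2\in G\cup\{0,1\}$ and $s_1,s_2\in S\cup\{0,M\}$;
* the image of $\partial'P$, traced by the curves $U(t_j,\cdot)$ and $\sigma_{s_j}$, lies in an axis-parallel box of side $\varepsilon$.

If $P$ meets $\partial R_M$, close this image to a loop by segments along the corresponding side, or two adjacent sides, of $X$. The loop stays in the box.

For $t\in G\cap(t_1,t_2)$, (Winding) applies to this loop with $a=U(t,s_1)$ and $b=U(t,s_2)$. Hence $U(\{t\}\times[s_1,s_2])$ lies in the box.

It follows that $U$ extends continuously to $R_M$. The extension satisfies $f(U(t,s))=t$ and maps each side into the corresponding side. It therefore maps sides onto sides, has degree one, and is surjective.

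### Step 5. Monotonicity

Each fibre lies in a vertical line. Suppose that
$$U(t_0,s_1)=U(t_0,s_2)=p,\qquad q=U(t_0,s)\ne p,\qquad s_1<s<s_2.$$
By symmetry, assume $t_0<1$. Choose $t_2\in G$ with $t_2>t_0$. The image of the bottom, right and top sides of $[t_0,t_2]\times[s_1,s_2]$ is a loop. It meets $\{f\le t_0\}$ only at $p$.

The path $U([0,t_0]\times\{s\})$ avoids this loop and joins $q$ to $\partial X$. So the winding number about $q$ is zero. On the other hand, for $t\in G\cap(t_0,t_2)$, (Winding) gives winding number $\pm1$ about $U(t,s)$. Letting $t\downarrow t_0$ gives a contradiction. Thus the fibres are connected.

### Step 6. Energy measures

We use a standard localization trick from the theory of Dirichlet forms. For Lipschitz $\varphi$ and $\rho$, apply (9) to $\rho\cos k\varphi$ and $\rho\sin k\varphi$, and add:
$$E_U(\rho)+k^2\int\rho^2d\mu_U^\varphi\le E_u(\rho)+k^2\int\rho^2d\mu_u^\varphi.$$
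Letting $k\to\infty$ gives $\mu_U^\varphi\le\mu_u^\varphi$.

In particular, $U_\#(|\nabla d(x_i,U)|^2dz)\le u_\#(g_u^2dz)$ for every $i$. The map $U$ is injective on the full measure Borel set $G\times[0,M]$. Partitioning this set according to which index attains the maximum gives the same bound for $\max_{i\le k}|\nabla d(x_i,U)|^2$. Letting $k\to\infty$ proves that $U\in N^{1,2}$ and completes (b).

Finally, $E_U(f_n)\le E_u(f_n)\to M$, so (2) gives (c). This proves Proposition 3. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** By Lemma 1, the energy $E=E_u$ on Lipschitz functions is the same for all weakly conformal $u$. Put $M=\inf_{\mathcal A}E$. By (2), every marked weakly conformal parametrization $R_m\to X$ has $m\le M$.

Apply Proposition 3 to one such parametrization. The resulting map $U:R_M\to X$ is weakly conformal, by (b) and Lemma 1. So $M$ is the largest possible height.

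Item 1 follows from (1) and (T1). Item 2 follows from (a) and monotonicity. Item 3 follows from (c), (1) and the area formula.

The lower bound in item 4 follows from item 1. The functions $\rho_{f_n}$ of Lemma 2 are weakly admissible for $\Gamma_X$, so $\operatorname{mod}\Gamma_X\le2\lim E(f_n)=2M$. In the Euclidean case, both constants become $1$.

For uniqueness, let $V:R_M\to X$ be marked and weakly conformal. Since $E_V(f_n)\to M$, identity (2) gives $\nabla(f_n\circ V)\to e_1$ in $L^2$. Therefore $f(V(t,s))=t$, and
$$V_\#dz=\lim_n\mu^{f_n}=U_\#dz.$$
Disintegrating with respect to $f$, we see that $V(t,\cdot)$ and $U(t,\cdot)$ push Lebesgue measure to the same measure for almost every $t\in G$.

For such $t$, the map $y_t\circ V(t,\cdot)$ is a continuous surjection of $[0,M]$ with connected fibres, and it fixes $0$. So it is nondecreasing. It also preserves Lebesgue measure, so it is the identity. By continuity, $V=U$. ∎

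**Proof of Theorem B.** Exchanging coordinates and rescaling turns $U$ into a marked weakly conformal parametrization $R_{1/M}\to X^*$. Hence $M(X^*)\ge1/M(X)$.

(1)⇒(2). Let $w:\overline{\mathbb D}\to X$ be a quasiconformal homeomorphism, and let $u$ be weakly quasiconformal. Then $w^{-1}\circ u$ is a homeomorphism, by [MW, Proposition 3.1]. A planar homeomorphism satisfying the one-sided modulus inequality is quasiconformal.

(2)⇒(3). Every weakly conformal parametrization has the form $U\circ h$ with $h$ quasiconformal. Almost everywhere, both $(\operatorname{md}U)_h$ and $(\operatorname{md}U)_h\circ Dh$ are norms with round John ellipses. So $Dh$ is a similarity almost everywhere, and $h$ is conformal or anticonformal.

(3)⇒(4). Suppose $U$ is constant on a boundary segment. Attach a half-disc along that segment, extend $U$ by the constant, and precompose with a Riemann map. This gives a weakly conformal parametrization that is constant on an open set, contradicting (3) and Theorem A(3). Thus the monotone map $U|_{\partial R_M}$ is injective.

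By (3), the extremal map of $X^*$ is $U\circ h$, where $h:R_{M(X^*)}\to R_M$ is conformal or anticonformal. Boundary injectivity forces $h$ to map the vertical sides onto the horizontal sides. Hence $M(X^*)=1/M$.

(4)⇒(1). By uniqueness, $U$ is also the extremal map of $X^*$, after exchanging coordinates and rescaling. Its fibres are both vertical and horizontal, so $U$ is a homeomorphism.

By (c), each coordinate of $U^{-1}$ is a uniform limit of Lipschitz functions whose compositions with $U$ converge in $W^{1,2}$. Lemma 2, inequality (1) and Fuglede's lemma show that each coordinate has the weak upper gradient
$$\rho=\frac{\sqrt2}{g_U\circ U^{-1}}\,1_{X_U}.$$
If $\sigma$ is admissible for a family $\Gamma$ in $R_M$, then $2\rho\cdot(\sigma\circ U^{-1})$ is weakly admissible for $U\circ\Gamma$. The area formula and (1) give $\operatorname{mod}(U\circ\Gamma)\le8\operatorname{mod}\Gamma$. So $U$ is geometrically quasiconformal. ∎

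## 5. Opening a point

For Theorem C(2) we need a periodic version of the rearrangement. Let $X$ be a closed metric disc and $p$ an interior point. Let $u:\overline{\mathbb D}\to X$ be a parametrization satisfying $(*)$, with $u^{-1}(p)=\{0\}$. Put $\zeta_0=\partial X$, $\zeta_1=\{p\}$, and
$$\kappa=\inf\{E_u(\psi):\psi\in\mathcal F,\ \psi|_{\partial X}=0,\ \psi(p)=1\}.$$

Straighten a minimizing sequence $\psi_n$ as in Step 1. The oscillation estimate holds on small discs avoiding $0$. After passing to a subsequence, $\psi_n$ converges locally uniformly on $X\setminus\{p\}$ to a function $f$. By the parallelogram law, $\nabla(\psi_n\circ u)$ converges in $L^2$. Thus $\xi=f\circ u$ has energy $\kappa$ and satisfies (3). In particular,
$$\kappa=0\quad\Longrightarrow\quad\psi_n\to0\text{ locally uniformly on }X\setminus\{p\}.\tag{10}$$

**Proposition 4.** *If $\kappa>0$, there is a parametrization $U:\overline{\mathbb D}\to X$ that satisfies Proposition 3(b) and equals $p$ on a disc.*

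*Proof.* **The potential.** The connectedness obtained by straightening gives
$$\psi_n\circ u\ge\min_{|z|=r}\psi_n\circ u-\frac1n\ \text{ on }\{|z|\le r\},\qquad \psi_n\circ u\le\max_{|z|=r}\psi_n\circ u+\frac1n\ \text{ on }\{|z|\ge r\}.$$
Choose radii $r_k\to0$ on whose circles the oscillation of $\xi$ tends to zero. The second inequality shows that the values on these circles tend to $b=\sup\xi>0$. The first then shows that $f$ extends continuously with $f(p)=b$, and that $\min(\psi_n,b)\to f$ uniformly.

So $f\in\mathcal F$, and its sublevel and superlevel sets are connected as in Step 1. Replace $f$ by $f/b$ and put $M=E_u(f)$. Equation (3) still holds.

**Levels.** For almost every $t$, the sets $\Lambda_t$ and $L_t$ are Peano continua without triods. They separate $0$, respectively $p$, from the boundary, so they are Jordan curves. The inside of $L_t$ is $\{f>t\}$. The constructions of $\nu_t$, $G$, $c_i$ and $\lambda$ are unchanged.

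Identify $X$ topologically with the unit disc, with $p$ at the origin. Let $\widetilde X=[0,1)\times\mathbb R$ be the universal cover of $X\setminus\{p\}$, with deck transformation $T$. For $t\in G$, flux defines a homeomorphism $y_t$ from the lifted line $\widetilde L_t$ to $\mathbb R$, satisfying $y_t\circ T=y_t+M$. It is determined up to an additive constant, which we now choose.

**Normalization.** Given $t_*<1$, choose $i,j$ such that $\varphi_i+\sqrt{-1}\,\varphi_j$ is uniformly close to the identity of the disc. Over $\{f\le t_*\}$, its argument divided by $2\pi$ lifts to a function $\theta$ with $\theta\circ T=\theta+1$. Locally, $\theta$ is a smooth function of $\varphi_i,\varphi_j$ with bounded derivatives. Along lifts of curves satisfying (8), we therefore have
$$|(\theta\circ\tilde\gamma)'|\le C(|c_i|+|c_j|)(\gamma).\tag{11}$$

The function $y_t-M\theta$ is periodic on $\widetilde L_t$, hence bounded. It follows that, for $t,t'\in G$, the displacement
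$$y_{t'}(\tilde\gamma(t'))-y_t(\tilde\gamma(t))$$
is $\lambda$-integrable. It does not depend on the lift. Choose the additive constants so that the mean displacement from one fixed level is zero. Then all mean displacements are zero. Set $\widetilde U(t,s)=y_t^{-1}(s)$, and let $U$ be its projection to $X$.

**Uncrossing.** Take $N$ random curves on $[t,t']$, together with all their lifts. Their starting and ending coordinates form increasing sequences $(a_j)$ and $(b_j)$ indexed by $\mathbb Z$, with $a_{j+N}=a_j+M$ and $b_{j+N}=b_j+M$. Index them so that the terms with $1\le j\le N$ lie in $[0,M)$. The matching satisfies $\pi(j+N)=\pi(j)+N$.

An inversion involves two different residue classes modulo $N$. The corresponding lifts meet, by (Crossing) in the strip between $\widetilde L_t$ and $\widetilde L_{t'}$. Exchange their tails periodically. This preserves $\sum_{j=1}^N(b_{\pi(j)}-a_j)$ and strictly decreases $\sum_{j=1}^N(b_{\pi(j)}-a_j)^2$. Only finitely many periodic matchings have the latter sum below a given bound. So the process ends with $\pi(j)=j+k$ for some $k=k(N)$.

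By Glivenko–Cantelli, $b_{j+k}-a_j=kM/N+o(1)$ uniformly in $j$. The average displacement tends to zero by the law of large numbers. Hence $k/N\to0$. The limit argument of Step 3 now proves (7), and therefore (9). Using (11), the same argument shows that $\theta\circ\widetilde U$ is Sobolev on bounded rectangles in $[0,t_*]\times\mathbb R$.

**Continuity and monotonicity.** The functions $\varphi_i$, together with $\theta$, embed the part of $\widetilde X$ over $\{f\le t_*\}$. By periodicity, the inverse of this embedding is uniformly continuous. Also, (Winding) holds for the properly embedded lines $\widetilde L_t$.

Steps 4 and 5 thus apply to $\widetilde U$ on $[0,1)\times\mathbb R$, with $\theta$ added to the list of coordinate functions. So $\widetilde U$ is continuous and has connected fibres. The same holds for
$$U:[0,1)\times\mathbb R/M\mathbb Z\to\{f<1\}.$$
This map is onto by degree.

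**The end $t=1$.** Put $w=d(U,p)$. Since $\nu_1=M\delta_p$, the Sobolev function $w$ has trace zero at $t=1$. Hence $\|w(t,\cdot)\|_2^2\le C(1-t)$ for almost every $t$. Choose such $t_k\uparrow1$ in $G$ with $(1-t_k)\|\partial_sw(t_k,\cdot)\|_2^2\to0$. Then
$$\max_s w(t_k,s)^2\le M^{-1}\|w(t_k,\cdot)\|_2^2+2\|w(t_k,\cdot)\|_2\|\partial_sw(t_k,\cdot)\|_2\longrightarrow0.$$
The Jordan curves $L_{t_k}$ shrink to $p$, and so do their insides. Thus $\{f=1\}=\{p\}$, and $U$ extends continuously by $U(1,\cdot)=p$.

Identify the cylinder conformally with $\{e^{-2\pi/M}\le|z|\le1\}$, and extend $U$ by $p$ on the inner disc. The result is a monotone surjection satisfying (9). Step 6 shows that it is a parametrization satisfying (b). ∎

## 6. Proof of Theorem C

### A local replacement

Let $u:\Sigma\to X$ be weakly conformal. Let $K$ be a closed disc contained in an open disc of $X$, and put $A=u^{-1}(K)$. The preimage of the open disc is an open disc. So $A$ lies in the interior of a closed conformal disc $B\subset\Sigma$. Let $z$ be a conformal coordinate identifying $B$ with the unit disc or with a square, as convenient.

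Put $\chi(z)=\operatorname{dist}(z,A)$, and define
$$u'=(u,\chi,\chi z):B\to X\times\mathbb R\times\mathbb C,\qquad X'=u'(B),$$
using the maximum metric on the product. The fibres of $u'$ are the fibres of $u$ over $K$ and the points of $B\setminus A$. By Moore's decomposition theorem and the Schoenflies theorem, $X'$ is a closed disc and $u'$ is a parametrization. The set $K$ embeds isometrically in the interior of $X'$.

Almost everywhere on $A$, we have $\operatorname{md}u'=\operatorname{md}u$. On $X'\setminus K$, the coordinate $z=\chi z/\chi$ is locally Lipschitz. So $\operatorname{md}u'$ is a norm almost everywhere outside $A$. Thus $u'$ satisfies $(*)$.

Suppose that $U':Z\to X'$ is a parametrization by a closed disc or rectangle satisfying Proposition 3(b) relative to $u'$. Put $A'=(U')^{-1}(K)$. Then
$$h=z\circ U':Z\setminus A'\to B\setminus A$$
is a proper monotone surjection. After a reflection of $Z$, it has degree one. Applying (b) locally to the two coordinates of $z$, and then the degree formula, gives
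$$\int_{Z\setminus A'}|\nabla h|^2\le2|B\setminus A|=2\int_{Z\setminus A'}\det\nabla h.$$
So $h$ is holomorphic. Being monotone and onto, it is a conformal bijection from $\operatorname{int}Z\setminus A'$ to $\operatorname{int}B\setminus A$.

Glue $\operatorname{int}Z$ to $\Sigma\setminus A$ by $h$, and call the result $\Sigma'$. Define $v:\Sigma'\to X$ to be $u$ on $\Sigma\setminus A$ and the $X$-coordinate of $U'$ on $\operatorname{int}Z$.

If two points of $\Sigma'$ do not lie in a common one of these two open pieces, then $v$ maps one into $K$ and the other outside $K$. Hence $\Sigma'$ is Hausdorff, and so it is a conformal surface. The map $v$ is proper because the replacement takes place in a compact set. Its fibres are fibres of $u$ or of $U'$. Thus $v$ is a parametrization.

Over $X\setminus K$, the map $v$ is conformally equivalent to $u$. Almost everywhere on $A'$ we have $g_v=g_{U'}$, because the other coordinates of $U'$ vanish there. Therefore (b) gives $v_\#(g_v^2dz)\le\alpha$. By Lemma 1, $v$ is weakly conformal.

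### Proof of item 1

Take $B$ to be a square, and obtain $U'$ from Proposition 3. Then $g_v>0$ almost everywhere on $v^{-1}(K)$.

Cover $X$ by a countable, locally finite family of such discs $K$, and perform the replacements successively. Each replacement gives positive Jacobian almost everywhere over its disc. Elsewhere it changes the parametrization only by a conformal identification.

By local finiteness, the parametrizations stabilize over every relatively compact open subset of $X$. They therefore define a weakly conformal parametrization of $X$ whose Jacobian is positive almost everywhere.

### Proof of item 2

If a fibre over $p$ is nondegenerate, the curves joining it to a disjoint closed disc have positive modulus. Their images are nonconstant curves through $p$. So $p$ has positive capacity.

Conversely, suppose that $p$ has positive capacity. By countable subadditivity, there is a small closed disc $K$, with $p$ in its interior, such that the family $\Gamma$ of curves in $K$ from $p$ to $\partial K$ has positive modulus.

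Let $u$ be weakly conformal. If $u^{-1}(p)$ is nondegenerate, we are done. Otherwise, form $u':\overline{\mathbb D}\to X'$ as above, with $(u')^{-1}(p)=\{0\}$.

We claim that the number $\kappa$ of Section 5 is positive for $u'$. If not, (10) and Lipschitz approximation give Lipschitz functions $\phi_n$ on $X'$ such that
$$\phi_n(p)\to1,\qquad\max_{\partial K}|\phi_n|\to0,\qquad E_{u'}(\phi_n)\to0.$$
Restrict them to $K$, and extend the restrictions to Lipschitz functions on $X$. By Lemma 2, $2\rho_{\phi_n}1_K$ is weakly admissible for $\Gamma$ when $n$ is large. Hence $\operatorname{mod}\Gamma\le8E_{u'}(\phi_n)\to0$, a contradiction.

Proposition 4 now supplies $U'$. The local replacement gives a weakly conformal, hence weakly $4/\pi$-quasiconformal, parametrization of $X$ that equals $p$ on a disc. ∎
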